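\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\sltwo}{\mathrm{SL}_2(\z)}
\newcommand{\sptwo}{\mathrm{Sp}_2(\z)}
\newcommand{\skk}{\mathrm{SK}_k}
\newcommand{\sk}{\sup(\mathrm{SK}_k)}
\newcommand{\jk}{J_{k,1}^{cusp}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\title[The size of the space of SK lifts]{Jacobi forms at Hecke points and the size of the space of Saito-Kurokawa lifts}
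\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sup-norm, Bergman kernel, Saito-Kurokawa lifts, Jacobi forms, Hecke points}
\subjclass[2020]{Primary 11F46, 11F50, Secondary 11F30}

\begin{document}

\begin{abstract}
Anamby and Das proved that the supremum of the Bergman kernel of the space of Saito-Kurokawa lifts of even weight $k$ is $\gg k^{5/2}$ and $\ll_\epsilon k^{5/2+\epsilon}$. We give a short proof of their theorem, which also removes the $\epsilon$.

The lower bound comes from one explicit form. The upper bound comes from the triangle inequality in the definition of the lift, Parseval's identity, and a count of sublattices of $\z^2$.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the sup-norm problem, on average and in the weight aspect, for Saito-Kurokawa lifts (SK lifts in what follows). For even $k$ these form a subspace $\skk$ of the space of Siegel cusp forms of weight $k$ for $\sptwo$. Write the points of the Siegel upper half-space $\h_2$ as $Z=X+iY$, and let $\mc B_k^*$ be an orthonormal Hecke basis of $\skk$. The Bergman kernel and the size of $\skk$ are
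\begin{equation}\label{bk-def}
B(\skk)(Z):=\sum_{F\in\mc B_k^*}\det(Y)^k|F(Z)|^2,\qquad \sk:=\sup_{Z\in\h_2}B(\skk)(Z).
\end{equation}
Anamby and Das \cite[Theorem~1.1]{AD23} showed\footnote{We follow the numbering of the arXiv version of \cite{AD23}.} that $k^{5/2}\ll\sk\ll_\epsilon k^{5/2+\epsilon}$ for all large even $k$, and raised the question of removing the $\epsilon$. Our purpose is to give a simple proof of their theorem in the following sharp form.

\begin{thm}\label{mainthm}
Let $k\ge14$ be even. Then, with absolute implied constants,
\begin{equation}
k^{5/2}\ll\sk\ll k^{5/2}.
\end{equation}
\end{thm}

Let $\norm F$ be the Petersson norm and put $\norm F_\infty:=\sup_Z\det(Y)^{k/2}|F(Z)|$. By the Cauchy-Schwarz inequality and its case of equality, $B(\skk)(Z)$ is the maximum of $\det(Y)^k|F(Z)|^2$ over all $F\in\skk$ with $\norm F=1$. Hence
\begin{equation}\label{duality}
\sk=\sup_{0\ne F\in\skk}\norm F_\infty^2\big/\norm F^2,
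\end{equation}
and we can work with one form at a time.

Let us recall the earlier work. Blomer \cite{Blo15} obtained $\norm F_\infty\ll_\epsilon k^{3/4+\epsilon}$ for $F\in\mc B_k^*$ under the generalized Lindel\"of hypothesis. Das and Sengupta \cite{DS} approached the sup-norm of a lift through its Fourier-Jacobi expansion, and Das and Krishna \cite{DK24} studied the size of the full space of Siegel cusp forms. In \cite[\S7.2]{AD23} the lower bound for $\sk$ is deduced from Waldspurger's formula and an asymptotic formula for a first moment of central $L$-values. The two unconditional proofs of the upper bound in \cite[\S\S7.3--7.4]{AD23} both estimate the Fourier coefficients of Poincar\'e series, which involve Sali\'e-Kloosterman sums and Bessel functions. Both then use Blomer's count of the half-integral matrices $T$ for which $TY$ has its eigenvalues near $k/4\pi$. For small $\det(Y)$, the first proof also needs the geometric side of the Bergman kernel for Jacobi forms of every index, and the second needs a sharper bound for Poincar\'e series of half-integral weight. A third argument in \cite[\S8]{AD23} assumes a bound for a cubic moment of central $L$-values.

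None of these tools is needed here. Beyond textbook facts, we quote only the classical comparison \eqref{norms} of the Petersson norms of a Jacobi form and its lift, which all the proofs in \cite{AD23} use as well.

We now describe the method. For the lower bound we insert into \eqref{duality} the lift of $E_{k-10}\,\phi_{10,1}$, the product of an Eisenstein series and a fixed Jacobi cusp form. Its norm is easy to bound, since $E_{k-10}$ is bounded on the fundamental domain uniformly in $k$.

For the upper bound, recall that the lift of a Jacobi form $\phi$ of index $1$ is, by definition, a weighted sum of values of $\phi$ above the Hecke points $(a\tau+b)/d$. We simply take absolute values in this sum. If each value were then replaced by the sup-norm of $\phi$, we would only reach $k^{7/2}$. But $\phi$ can be that large only high in the cusp, and few Hecke points lie there. More precisely, let $H$ be the invariant height on $\sltwo\backslash\h$. When $\norm\phi=1$, the invariant absolute value of $\phi$ is $O(k^{1/2}H^{1/2})$ (Proposition~\ref{jacobi-bd}), and the mean of $H^{1/2}$ over the Hecke points of $\tau$ is $O(H(\tau)^{1/2})$ (Lemma~\ref{hecke-ht}). These two statements give the upper bound on all of Siegel's fundamental domain at once.

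Several of the steps have precedents. The use of the Fourier-Jacobi expansion is taken from \cite{DS} and \cite{AD23}. Bounding Fourier-Jacobi coefficients by values of $\phi$ at Hecke points occurs in \cite[\S5.1]{AD23}, where the supremum is then taken at each point, and a reduction to index $1$ is used in the level aspect in \cite{AD24}. What we add is to keep track of the heights of these points. Lemma~\ref{hecke-ht} is a discrete relative of the inequalities for averages of height functions in \cite{EMM98}. Sup-norm bounds for Jacobi forms were obtained through Bergman kernels in \cite[\S4]{AD23}, \cite{AKP25} and \cite{AKP26}; we use instead the familiar combination of Parseval and Cauchy-Schwarz (cf.\ \cite{IS95}). Lower bounds from a single Fourier coefficient appear in \cite{Xia07}, \cite{Blo15} and \cite{DK24}, and the domination of a series uniformly in the weight appears in \cite{KST11}.

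We close the introduction with two remarks.

\begin{inparaenum}[(i)]
\item Anamby and Das \cite{AD24} conjecture that the size of the space of SK lifts of level $N$ is $\asymp k^{5/2}N^{-2}$. Theorem~\ref{mainthm} is the case $N=1$, $k\ge14$. That case is quoted in \cite{AD24} from \cite{AD23}, where it is proved up to the factor $k^\epsilon$.

\item Our upper bound applies to every element of $\skk$, and the exponent in $\norm F_\infty\ll k^{5/4}\norm F$ is optimal in this generality. Any progress towards the exponent $3/4$ expected for Hecke eigenforms will need a further idea.
\end{inparaenum}

\section{Notation and setting}\label{prelim}
Throughout, $k\ge14$ is even, $e(x):=e^{2\pi ix}$, and all implied constants are absolute. Our references for the standard facts below are \cite{EZ85} and \cite{Kli90}.

\subsection{Fundamental domains}
For $Z=\smat{\tau}{z}{z}{\tau'}\in\h_2$ we write
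\[
\tau=u+iv,\qquad z=x+iy,\qquad v'=\im\tau',\qquad t=v'-y^2/v,
\]
so that $\det(Y)=vt$. Let $\mc F_1:=\{\tau\in\h:|u|\le1/2,\ |\tau|\ge1\}$. For $\tau\in\mc F_1$ one has $v\ge\sqrt3/2$ and
\begin{equation}\label{pq}
|p\tau+q|^2\ge p^2-|pq|+q^2\ge\tfrac34\max(|p|,|q|)^2\qquad(p,q\in\z).
\end{equation}
If $(p,q)\ne(0,0)$, the middle term is a positive integer, so $|p\tau+q|\ge1$. The invariant height of $\tau\in\h$ is
\begin{equation}\label{ht-def}
H(\tau):=\max_{\gamma\in\sltwo}\im(\gamma\tau)=\max_{(0,0)\ne(p,q)\in\z^2}\frac{v}{|p\tau+q|^2}.
\end{equation}
It equals $v$ on $\mc F_1$. If $Z$ lies in Siegel's fundamental domain $\mc F_2$ for $\sptwo$, then $\tau\in\mc F_1$ and $2|y|\le v\le v'$. In particular $t\ge3v/4>1/2$ on $\mc F_2$.

\subsection{Jacobi forms of index 1}
A Jacobi cusp form $\phi\in\jk$ has a Fourier expansion of the shape (see \cite[Theorem~2.2]{EZ85})
\[
\phi(\tau,z)=\sum_{n,r\in\z,\ 4n>r^2}c_\phi(4n-r^2)\,e(n\tau+rz).
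\]
Sums over $D=4n-r^2$ will run over the positive integers $D\equiv0,3\bmod4$. For a given $D$, the index $r$ runs over all integers with $r\equiv D\bmod2$. The function
\[
\widetilde\phi(\tau,z):=v^{k/2}e^{-2\pi y^2/v}|\phi(\tau,z)|
\]
is invariant under the Jacobi group, and we normalise the Petersson norm by
\begin{equation}\label{pet-def}
\norm\phi^2:=\int_{\mc F_1}\Big(\frac1v\int_0^v\!\!\int_0^1\widetilde\phi(\tau,z)^2\,dx\,dy\Big)\frac{du\,dv}{v^2}.
\end{equation}
The expression in parentheses is the mean of $\widetilde\phi^{\,2}$ over $\C/(\z\tau+\z)$, and is an $\sltwo$-invariant function of $\tau$.

Completing the square gives
\begin{equation}\label{square}
e^{-2\pi y^2/v}\,|e(n\tau+rz)|=e^{-\pi Dv/2}\,e^{-2\pi v(r/2+y/v)^2}.
\end{equation}
Parseval's identity in $u$ and $x$ therefore yields, in any weight,
\begin{equation}\label{parseval}
\int_{-1/2}^{1/2}\int_0^v\!\!\int_0^1\widetilde\phi(\tau,z)^2\,dx\,dy\,du=\tfrac12\,v^{k+1/2}\sum_D|c_\phi(D)|^2e^{-\pi Dv},
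\end{equation}
because the sum over $r\equiv D\bmod2$ unfolds the integral over $y$ to $v\int_\R e^{-4\pi vs^2}ds=\tfrac12v^{1/2}$.

\subsection{SK lifts}
The SK lift of $\phi\in\jk$ is
\begin{equation}\label{lift}
F_\phi(Z)=\sum_{m\ge1}m^{k-1}e(m\tau')\sum_{ad=m}\ \sum_{b\bmod d}d^{-k}\,\phi\Big(\frac{a\tau+b}{d},az\Big),
\end{equation}
and $\phi\mapsto F_\phi$ is a linear isomorphism from $\jk$ onto $\skk$ (see \cite[\S\S4, 6]{EZ85}).

Suppose that $F_\phi$ is a Hecke eigenform, and let $f$ be the corresponding normalised eigenform of weight $2k-2$ for $\sltwo$. The formula of Kohnen and Skoruppa (\cite[Theorems~1 and~2]{KS89}, on taking residues at $s=k$) states that
\[
\langle F_\phi,F_\psi\rangle=c_0\,(4\pi)^{-k}\,\Gamma(k)\,L(k,f)\,\langle\phi,\psi\rangle\qquad(\psi\in\jk),
\]
where $c_0>0$ is an absolute constant and $L(s,f)=\sum_n a_f(n)n^{-s}$. By Deligne's bound \cite{Del74}, we have $L(k,f)=\prod_p|1-\alpha_pp^{-3/2}|^{-2}$ with $|\alpha_p|=1$, so $L(k,f)\asymp1$. The formula also shows that the preimage of $\mc B_k^*$ is an orthogonal basis of $\jk$. Expanding in this basis, we get
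\begin{equation}\label{norms}
\norm{F_\phi}^2\asymp(4\pi)^{-k}\,\Gamma(k)\,\norm\phi^2\qquad\text{for every }\phi\in\jk.
\end{equation}

\section{Upper bounds for Jacobi forms at Hecke points}

\subsection{Bounds from the Fourier expansion}
The function $\alpha^ke^{-\alpha}$ has a peak of width $\sqrt k$ at $\alpha=k$. We keep track of it by means of
\[
\rho(\alpha):=\big(1+(\alpha-k)^2/k\big)^{-1}.
\]

\begin{lem}\label{peak}
Put $I:=[1-k^{-1/2},1+k^{-1/2}]$. Then
\begin{align}
\int_Is^ke^{-\alpha s}\,ds&\gg k^{-1/2}e^{-\alpha}\rho(\alpha)^{-2}&&(\alpha>0),\label{peak-int}\\
\sum_{n\ge1}\rho(n\alpha)&\ll(k/\alpha)^{1/2}&&(\alpha\ge1).\label{peak-sum}
\end{align}
\end{lem}

\begin{proof}
Write $s=1+h/\sqrt k$ with $|h|\le1$, and $\xi=(k-\alpha)/\sqrt k$. Since $k\log s=h\sqrt k+O(1)$, we have $s^ke^{-\alpha s}\asymp e^{-\alpha}e^{h\xi}$. So \eqref{peak-int} follows from
\[
\int_{-1}^1e^{h\xi}\,dh=2\sum_{j\ge0}\frac{\xi^{2j}}{(2j+1)!}\gg(1+\xi^2)^2.
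\]
Next, $\rho$ is unimodal with maximum $1$ and $\int_\R\rho=\pi\sqrt k$. The sum in \eqref{peak-sum} is thus $\ll1+\sqrt k/\alpha$, which suffices for $1\le\alpha\le2k$. For $\alpha>2k$ use $\rho(n\alpha)\le4k/(n\alpha)^2$.
\end{proof}

\begin{prop}\label{jacobi-bd}
For all $\phi\in\jk$ and $(\tau,z)\in\h\times\C$,
\[
\widetilde\phi(\tau,z)\ll k^{1/2}H(\tau)^{1/2}\norm\phi.
\]
\end{prop}

\begin{proof}
By invariance we may assume that $\tau\in\mc F_1$, so that $H(\tau)=v\ge\sqrt3/2$. The strip $[-\frac12,\frac12]+i[\frac12,\infty)$ is covered by finitely many $\sltwo$-translates of $\mc F_1$. Hence \eqref{pet-def} and \eqref{parseval} give
\[
\norm\phi^2\gg\sum_D|c_\phi(D)|^2\int_{1/2}^\infty w^{k-5/2}e^{-\pi Dw}\,dw.
\]
Keep only the range $w=vs$ with $s\in I$, which lies in $w\ge1/2$. Since $s\asymp1$ there, \eqref{peak-int} with $\alpha=\pi Dv$ shows that
\begin{equation}\label{weighted}
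v^k\sum_D|c_\phi(D)|^2e^{-\pi Dv}\rho(\pi Dv)^{-2}\ll k^{1/2}v^{3/2}\norm\phi^2.
\end{equation}
On the other hand, $\sum_{r\in\z}e^{-2\pi v(r/2+y/v)^2}\ll1$ uniformly in $y$, so \eqref{square} gives
\[
\widetilde\phi(\tau,z)\ll v^{k/2}\sum_D|c_\phi(D)|\,e^{-\pi Dv/2}.
\]
By the Cauchy-Schwarz inequality and \eqref{weighted}, and then by $\rho^2\le\rho$ and \eqref{peak-sum},
\[
\widetilde\phi(\tau,z)^2\ll k^{1/2}v^{3/2}\norm\phi^2\sum_D\rho(\pi Dv)^2\ll kv\,\norm\phi^2.\qedhere
\]
\end{proof}

\subsection{Heights of Hecke points}

\begin{lem}\label{hecke-ht}
For all $\tau\in\mc F_1$ and $m\ge1$,
\[
\frac1m\sum_{ad=m}\ \sum_{b\bmod d}H\Big(\frac{a\tau+b}{d}\Big)^{1/2}\ll v^{1/2}\sum_{\ell\mid m}\frac1\ell.
\]
\end{lem}

\begin{proof}
As $(a,b,d)$ varies, $L=\z(a,b)+\z(0,d)$ runs once through the sublattices of index $m$ in $\z^2$. Let $|\cdot|_\infty$ be the maximum norm, and let $\lambda(L)$ be the least norm of a non-zero vector of $L$. By \eqref{ht-def} and \eqref{pq},
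\begin{equation}\label{ht-lambda}
H\Big(\frac{a\tau+b}{d}\Big)^{1/2}=\max_{(0,0)\ne(p,q)\in L}\frac{(mv)^{1/2}}{|p\tau+q|}\ll\frac{(mv)^{1/2}}{\lambda(L)}.
\end{equation}
Write a shortest non-zero vector of $L$ as $\ell\omega$, with $\ell\ge1$ an integer and $\omega\in\z^2$ primitive. Then $L\cap\z\omega=\ell\z\omega$, and Minkowski's theorem gives $\ell|\omega|_\infty=\lambda(L)\le\sqrt m$.

For given $\ell$ and primitive $\omega$, the number of $L$ of index $m$ with $L\cap\z\omega=\ell\z\omega$ is $\ell$ if $\ell\mid m$, and $0$ otherwise. Indeed, after a change of basis of $\z^2$ we may take $\omega=(0,1)$. The condition then says that $d=\ell$, and $b\bmod d$ is free. Since exactly $8j$ vectors of $\z^2$ have norm $j\ge1$, we obtain
\[
\sum_L\frac1{\lambda(L)}\le\sum_{\ell\mid m}\ \sum_{0<|\omega|_\infty\le\sqrt m/\ell}\frac{\ell}{\ell\,|\omega|_\infty}\le8\sqrt m\,\sum_{\ell\mid m}\frac1\ell.
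\]
Together with \eqref{ht-lambda}, this proves the lemma.
\end{proof}

\section{The size of the space of SK lifts}
We now prove the two halves of Theorem~\ref{mainthm}, using \eqref{duality} for both.

\subsection{Lower bound}
Let $\psi:=\phi_{10,1}\in J_{10,1}^{cusp}$ be the cusp form of \cite[\S3]{EZ85}, for which $c_\psi(3)=1$. Put
\[
\phi:=E_{k-10}\,\psi\in\jk,\qquad\text{where}\quad E_{k-10}(\tau)=\frac12\sum_{\gcd(p,q)=1}(p\tau+q)^{-(k-10)}.
\]
For $\tau\in\mc F_1$, each term of this series has modulus at most $|p\tau+q|^{-4}$. So \eqref{pq} gives $E_{k-10}(\tau)\ll1$, and hence $\widetilde\phi^{\,2}\ll v^{k-10}\widetilde\psi^{\,2}$ there, where $\widetilde\psi$ is formed in weight $10$. Insert this into \eqref{pet-def}, enlarge $\mc F_1$ to the strip $|u|\le1/2$, $v\ge1/2$, and apply \eqref{parseval} to $\psi$. As $\psi$ is fixed and $D\ge3$, we find
\[
\norm\phi^2\ll\int_{1/2}^\infty v^{k-5/2}\sum_D|c_\psi(D)|^2e^{-\pi Dv}\,dv\ll\int_0^\infty v^{k-5/2}e^{-3\pi v}\,dv\ll\frac{\Gamma(k-3/2)}{(3\pi)^k}.
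\]
Thus $\norm{F_\phi}^2\ll(12\pi^2)^{-k}\,\Gamma(k)\,\Gamma(k-3/2)$ by \eqref{norms}.

The term $m=1$ of \eqref{lift} is $\phi(\tau,z)e(\tau')$, and $E_{k-10}$ has constant term $1$. So the Fourier coefficient of $F_\phi$ at $T=\smat{1}{1/2}{1/2}{1}$ is $c_\phi(3)=1$, and for every $Y>0$,
\[
e^{-2\pi\tr(TY)}=\int_{X\bmod1}F_\phi(X+iY)\,e(-\tr(TX))\,dX\le\max_X|F_\phi(X+iY)|.
\]
Choose $Y=\frac{k}{4\pi}T^{-1}$, for which $2\pi\tr(TY)=k$ and $\det(Y)=k^2/(12\pi^2)$. By Stirling's formula,
\[
\sk\ge\frac{\norm{F_\phi}_\infty^2}{\norm{F_\phi}^2}\gg\frac{k^ke^{-k}}{\Gamma(k)}\cdot\frac{k^ke^{-k}}{\Gamma(k-3/2)}\asymp k^{1/2}\cdot k^2=k^{5/2}.
\]

\subsection{Upper bound}
Let $F=F_\phi\in\skk$ be any form with $\norm F=1$. Since $\det(Y)^{k/2}|F(Z)|$ is invariant under $\sptwo$, we may take $Z\in\mc F_2$. For $ad=m$, the definition of $\widetilde\phi$ reads
\[
\Big|\phi\Big(\frac{a\tau+b}{d},az\Big)\Big|=\Big(\frac{av}{d}\Big)^{-k/2}e^{2\pi my^2/v}\;\widetilde\phi\Big(\frac{a\tau+b}{d},az\Big).
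\]
Take absolute values in \eqref{lift}, and then apply Proposition~\ref{jacobi-bd} and Lemma~\ref{hecke-ht}. This gives
\begin{align}
\det(Y)^{k/2}|F(Z)|&\le\sum_{m\ge1}(mt)^{k/2}e^{-2\pi mt}\cdot\frac1m\sum_{ad=m}\ \sum_{b\bmod d}\widetilde\phi\Big(\frac{a\tau+b}{d},az\Big)\notag\\
&\ll(kv)^{1/2}\sum_{m\ge1}(mt)^{k/2}e^{-2\pi mt}\,\norm\phi\sum_{\ell\mid m}\frac1\ell.\label{triangle}
\end{align}
For any $\alpha>0$, \eqref{peak-int} shows that
\[
\Gamma(k)=\alpha^k\int_0^\infty s^{k-1}e^{-\alpha s}\,ds\gg k^{-1/2}\alpha^ke^{-\alpha}\rho(\alpha)^{-2}.
\]
We use this with $\alpha=4\pi mt$. Since $\norm\phi^2\asymp(4\pi)^k/\Gamma(k)$ by \eqref{norms}, it becomes
\[
(mt)^{k/2}e^{-2\pi mt}\,\norm\phi\ll k^{1/4}\rho(4\pi mt).
\]
Substitute this into \eqref{triangle}, write $m=\ell n$, and apply \eqref{peak-sum} with $\alpha=4\pi\ell t\ge1$:
\[
\det(Y)^{k/2}|F(Z)|\ll k^{3/4}v^{1/2}\sum_{\ell\ge1}\frac1\ell\sum_{n\ge1}\rho(4\pi\ell tn)\ll k^{5/4}\Big(\frac vt\Big)^{1/2}\sum_{\ell\ge1}\ell^{-3/2}.
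\]
As $t\ge3v/4$ on $\mc F_2$, we conclude that $\norm F_\infty\ll k^{5/4}$. By \eqref{duality}, $\sk\ll k^{5/2}$, and Theorem~\ref{mainthm} is proved.\qed

\end{document}
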